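# Lower bounds for the reaping number at uncountable cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that $\mathfrak d(\kappa)\le\mathfrak r(\kappa)$ for every uncountable regular $\kappa$. This removes the hypothesis $\kappa\ge\beth_\omega$ from a theorem of Raghavan and Shelah. At successor cardinals we obtain stronger bounds. The number $\mathfrak r(\aleph_1)$ equals the density of $[\omega_1]^{\aleph_1}$. If $\lambda$ is regular, every almost disjoint family on $\lambda^+$ has size at most $\mathfrak r(\lambda^+)$. For every infinite $\lambda$, the equality $2^\lambda=\lambda^+$ implies $\mathfrak r(\lambda^+)=2^{\lambda^+}$. It also follows that if $2^{\aleph_0}\le\aleph_2$, then every uniform ultrafilter on $\omega_1$ has character $2^{\aleph_1}$.

## 1. Introduction

Throughout, $\kappa$ is an uncountable regular cardinal. A set $B\subseteq\kappa$ *splits* $A\in[\kappa]^\kappa$ if $|A\cap B|=|A\setminus B|=\kappa$. A family $F\subseteq[\kappa]^\kappa$ is *unreaped* if no single set splits all its members. It is *almost disjoint* if distinct members meet in fewer than $\kappa$ points. We write $f\le^*g$ if $f(\alpha)\le g(\alpha)$ for all sufficiently large $\alpha<\kappa$. We use the following cardinals.

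- $\mathfrak r(\kappa)$ is the least size of an unreaped family.
- $\mathfrak b(\kappa)$ and $\mathfrak d(\kappa)$ are the least sizes of an unbounded and of a dominating family in $({}^\kappa\kappa,\le^*)$. Both exceed $\kappa$.
- $\mathfrak u(\kappa)$ is the least size of a base of a uniform ultrafilter on $\kappa$. Such a base is unreaped, so $\mathfrak r(\kappa)\le\mathfrak u(\kappa)\le2^\kappa$.
- $\mathfrak a(\kappa)$ is the least size, at least $\kappa$, of a maximal almost disjoint family in $[\kappa]^\kappa$.
- $\operatorname{dens}(\kappa)$ is the least size of a family $F\subseteq[\kappa]^\kappa$ such that every $X\in[\kappa]^\kappa$ includes a member of $F$.

### Previous results

Raghavan and Shelah [9, Theorem 13] proved $\mathfrak d(\kappa)\le\mathfrak r(\kappa)$ for $\kappa\ge\beth_\omega$, using Shelah's revised GCH. They asked whether it holds for all uncountable regular $\kappa$, and in particular for the $\aleph_n$ [9, Question 15]. At $\omega$ it consistently fails; see [3].

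The best results I know of below $\beth_\omega$ are due to Fischer and Soukup [6]. They proved $\mathfrak d(\kappa)\le\sup_{\nu<\mathfrak r(\kappa)}\operatorname{cf}([\nu]^{\aleph_0})$. They also proved $\mathfrak d(\kappa)\le\mathfrak r(\kappa)$ when $\mathfrak r(\kappa)<\mathfrak b(\kappa)^{+\kappa}$ or $\operatorname{cf}(\mathfrak r(\kappa))\le\kappa$. The general problem is left open in [6] and [10].

Kunen asked whether $\mathfrak u(\aleph_1)<2^{\aleph_1}$, or at least $\mathfrak r(\aleph_1)<2^{\aleph_1}$, is consistent; see [9, Question 16], [10] and [2]. Relative to large cardinals, $\mathfrak u(\kappa)<2^\kappa$ is consistent for $\kappa=\aleph_{\omega+1}$ (Raghavan and Shelah [10]) and for $\aleph_3\le\kappa<\aleph_\omega$ (Eshkol [5]). To my knowledge, Kunen's inequalities had not been ruled out even under CH.

### New results

All results are theorems of ZFC. The first answers Question 15 of [9] completely.

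**Theorem A.** *For every uncountable regular $\kappa$, $\ \mathfrak d(\kappa)\le\mathfrak r(\kappa)$.*

**Theorem B.** $\mathfrak r(\aleph_1)=\operatorname{dens}(\aleph_1)$.

**Theorem C.** *If $\kappa=\lambda^+$ with $\lambda$ regular, then every almost disjoint family in $[\kappa]^\kappa$ has size at most $\mathfrak r(\kappa)$. In particular $\mathfrak a(\kappa)\le\mathfrak r(\kappa)$.*

**Theorem D.** *Let $\kappa=\lambda^+$, where $\lambda$ is infinite.*

1. *If $\lambda$ is regular and $2^\lambda<\kappa^{+\kappa}$, then $2^\kappa=\max\{2^\lambda,\mathfrak r(\kappa)\}$.*
2. *If $2^\lambda=\lambda^+$, then $\mathfrak r(\kappa)=\mathfrak u(\kappa)=2^\kappa$. Here $\lambda$ may be singular.*

By [5] and [10], the hypothesis of D(2) cannot simply be omitted, granted the consistency of large cardinals. Since $\mathfrak r(\aleph_1)\ge\aleph_2$, Theorem D(1) gives the following.

**Corollary E.** *If $2^{\aleph_0}\le\aleph_2$, or if $2^{\aleph_0}<\min\{2^{\aleph_1},\aleph_{\omega_1}\}$, then $\mathfrak r(\aleph_1)=\mathfrak u(\aleph_1)=2^{\aleph_1}$.*

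### Sources of the methods

The proofs are self-contained and use no pcf theory. The descending sequence of clubs in Lemma 2 comes from [4] and [9]. Its use to produce a point-finite family resembles arguments about regular ultrafilters, as in [8]. Pasting sets along an interval partition is a familiar device at $\omega$. The new step in Theorem A is to paste together the members of this point-finite family, which replaces the covering argument of [9].

Lemma 3 uses an Ulam matrix. The two thresholds in Theorem 4 were suggested by the standard proof that adding an unbounded real destroys every non-P-point. The coding and cardinal arithmetic in Section 4 follow classical arguments of Baumgartner [1] and of Jech and Prikry [7].

### Notation

For $X\in[\kappa]^\kappa$, let $s_X(\alpha)$ be the least element of $X$ strictly above $\alpha$. All clubs are taken to contain $0$. For a club $E$, the intervals $[\xi,s_E(\xi))$ with $\xi\in E$ partition $\kappa$. The left endpoint of the interval containing $\alpha$ is
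$$p_E(\alpha)=\max\bigl(E\cap(\alpha+1)\bigr).$$

Let $F\subseteq[\kappa]^\kappa$. A sequence $\langle w_\alpha:\alpha<\kappa\rangle$ of subsets of $\kappa$ is **$F$-rich** if
$$|\{\alpha\in A:\xi\in w_\alpha\}|=\kappa\qquad\text{for all }A\in F\text{ and }\xi<\kappa .$$

## 2. Proof of Theorem A

**Lemma 1.** *Let $C\subseteq\kappa$ be a club, and let $H\subseteq{}^\kappa\kappa$ have size less than $\mathfrak d(\kappa)$. There is a club $E\subseteq C$ such that, for each $h\in H$, there are $\kappa$ many $\xi\in E$ with $h(\xi)<s_E(\xi)$.*

*Proof.* Put $h^+(\alpha)=\sup_{\beta\le\alpha}h(\beta)$. The family $\{h^+:h\in H\}$ is not dominating. So there is $f\in{}^\kappa\kappa$ such that, for each $h\in H$, we have $h^+(\alpha)<f(\alpha)$ for $\kappa$ many $\alpha$. Let $E=\{\xi\in C:f[\xi]\subseteq\xi\}$.

Suppose $h^+(\alpha)<f(\alpha)$, and let $\xi=p_E(\alpha)$. Since $\xi\le\alpha<s_E(\xi)\in E$,
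$$h(\xi)\le h^+(\alpha)<f(\alpha)<s_E(\xi).$$
Each interval of $E$ has size less than $\kappa$, so $\kappa$ many $\xi$ arise in this way. ∎

**Lemma 2.** *If $F\subseteq[\kappa]^\kappa$ and $|F|<\mathfrak d(\kappa)$, then there is an $F$-rich sequence of finite sets.*

*Proof.* We define a decreasing sequence of clubs $\langle E_i:i<\kappa\rangle$. Let $E_0=\kappa$, and take intersections at limit stages. Given $E_i$, obtain $E_{i+1}\subseteq E_i$ by applying Lemma 1 to the functions $s_A\circ s_{E_i}$ for $A\in F$. Put
$$w_\alpha=\{i<\kappa: p_{E_{i+1}}(\alpha)<p_{E_i}(\alpha)\}.$$
The ordinals $p_{E_i}(\alpha)$ are non-increasing in $i$, so $w_\alpha$ is finite.

Fix $A\in F$ and $i<\kappa$. For $\kappa$ many $\xi\in E_{i+1}$, the point $\alpha=s_A(s_{E_i}(\xi))$ of $A$ satisfies
$$\xi<s_{E_i}(\xi)<\alpha<s_{E_{i+1}}(\xi).$$
Then $p_{E_{i+1}}(\alpha)=\xi<s_{E_i}(\xi)\le p_{E_i}(\alpha)$, so $i\in w_\alpha$. Different such $\xi$ give different $\alpha$. ∎

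*Proof of Theorem A.* Let $F\subseteq[\kappa]^\kappa$ have size less than $\mathfrak d(\kappa)$. We find a set that splits every member of $F$. Take $\langle w_\alpha:\alpha<\kappa\rangle$ from Lemma 2, and let $R_\xi=\{\alpha:\xi\in w_\alpha\}$.

Fix $A\in F$. By richness, $|A\cap R_\xi|=\kappa$ for every $\xi$. Moreover, $|A\setminus R_\xi|<\kappa$ for only finitely many $\xi$. Indeed, if this held for distinct $\xi_n$, $n<\omega$, then $\bigcup_n(A\setminus R_{\xi_n})$ would have size less than $\kappa$. Some $\alpha\in A$ would then lie in every $R_{\xi_n}$, although $w_\alpha$ is finite.

Thus $R_\xi$ splits $A$ for all but finitely many $\xi$. Whenever it does, put
$$h_A(\xi)=\max\{s_{A\cap R_\xi}(\xi),\ s_{A\setminus R_\xi}(\xi)\}.$$
Put $h_A(\xi)=0$ for the remaining $\xi$. Apply Lemma 1 to $\{h_A:A\in F\}$ to get a club $E$, and let
$$B=\bigcup_{\xi\in E}\bigl(R_\xi\cap[\xi,s_E(\xi))\bigr).$$

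For each $A\in F$, there are $\kappa$ many $\xi\in E$ such that $R_\xi$ splits $A$ and $h_A(\xi)<s_E(\xi)$. For each such $\xi$, the interval $[\xi,s_E(\xi))$ meets both $A\cap R_\xi$ and $A\setminus R_\xi$. On this interval $B$ agrees with $R_\xi$. Hence $B$ splits $A$. ∎

## 3. From two colours to $\lambda$ colours

From now on $\kappa=\lambda^+$. Fix injections $e_\alpha:\alpha\to\lambda$ for $\alpha<\kappa$.

Call $f:\kappa\to\lambda$ **large on** $A\in[\kappa]^\kappa$ if $|\{\alpha\in A:f(\alpha)>\gamma\}|=\kappa$ for every $\gamma<\lambda$. Since $\kappa>\lambda$ is regular, we have the following two facts.

- If $f$ is large on $A$, then $|A\cap f^{-1}\{\gamma\}|=\kappa$ for unboundedly many $\gamma<\lambda$.
- If $f$ is not large on $A$, then there are $\gamma<\lambda$ and $\delta<\kappa$ such that $f\le\gamma$ on $A\setminus\delta$.

Let $\mathfrak r_{\rm bd}(\kappa)$ be the least size of a family $F\subseteq[\kappa]^\kappa$ such that no $f:\kappa\to\lambda$ is large on every member of $F$. This is well defined, since every such $f$ is constant on some set of size $\kappa$.

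**Lemma 3.** *Suppose $\kappa\le\mu<\mathfrak r_{\rm bd}(\kappa)$, and $F\subseteq[\kappa]^\kappa$ has size at most $\mu$. Then there is an $F$-rich sequence of sets of size less than $\lambda$.*

*Proof.* For each $A\in F$ and $\xi<\kappa$, choose a subset of $A\setminus(\xi+1)$ of size $\kappa$ on which $\alpha\mapsto e_\alpha(\xi)$ is constant. We have chosen at most $\mu$ sets, so some $f$ is large on all of them. Let
$$w_\alpha=\{\xi<\alpha:e_\alpha(\xi)<f(\alpha)\}.$$
Then $|w_\alpha|\le|f(\alpha)|<\lambda$. The set chosen for $(A,\xi)$ contains $\kappa$ many $\alpha$ with $f(\alpha)>e_\alpha(\xi)$, so the sequence is $F$-rich. ∎

**Theorem 4.** *If $\lambda$ is regular, then $\mathfrak r_{\rm bd}(\kappa)\le\mathfrak r(\kappa)$.*

*Proof.* Let $F$ be unreaped of size $\mu=\mathfrak r(\kappa)$. By Theorem A, $\mu>\kappa$. Suppose for a contradiction that $\mu<\mathfrak r_{\rm bd}(\kappa)$. This means:

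$(*)$ For any family of at most $\mu$ members of $[\kappa]^\kappa$, some function $\kappa\to\lambda$ is large on all of them.

Take an $F$-rich sequence $\langle w_\alpha:\alpha<\kappa\rangle$ from Lemma 3.

*Step 1: two thresholds.* Fix $A\in F$ and $\xi<\kappa$. Since $\lambda$ is regular, each set $w_\alpha\cap\xi$ is included in $\{\eta<\xi:e_\xi(\eta)<\gamma\}$ for some $\gamma<\lambda$. One value of $\gamma$ works for $\kappa$ many of the $\alpha\in A$ with $\xi\in w_\alpha$. So there is $v_{A,\xi}\subseteq\xi$ of size less than $\lambda$ such that
$$A_\xi=\{\alpha\in A:\ \xi\in w_\alpha\text{ and }w_\alpha\cap\xi\subseteq v_{A,\xi}\}$$
has size $\kappa$.

By $(*)$, choose $a:\kappa\to\lambda$ large on all the sets $A_\xi$, for $A\in F$ and $\xi<\kappa$. By $(*)$ again, choose $b:\kappa\to\lambda$ large on all those sets $A_\xi\cap a^{-1}\{\gamma\}$, with $\gamma<\lambda$, that have size $\kappa$.

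For $x:\kappa\to\lambda$, let $B_x$ be the set of $\alpha<\kappa$ such that

- some $\eta\in w_\alpha$ satisfies $x(\eta)>a(\alpha)$, and
- the least such $\eta$ satisfies $x(\eta)\le b(\alpha)$.

*Step 2: a boundedness claim.* Let $A\in F$, $\delta<\kappa$ and $Y\subseteq{}^\kappa\lambda$. Suppose that $B_x\cap(A\setminus\delta)$ is the same set for all $x\in Y$. We claim that $\{x(\xi):x\in Y\}$ is bounded in $\lambda$ for every $\xi<\kappa$.

Suppose not, and let $\xi$ be the least counterexample. Since $v_{A,\xi}\subseteq\xi$ has size less than the regular cardinal $\lambda$,
$$\gamma_0=\sup\{x(\eta):x\in Y,\ \eta\in v_{A,\xi}\}<\lambda .$$
Make the following choices in order.

1. Choose $\gamma\in[\gamma_0,\lambda)$ with $|A_\xi\cap a^{-1}\{\gamma\}|=\kappa$, using the largeness of $a$.
2. Choose $x\in Y$ with $x(\xi)>\gamma$.
3. Choose $\alpha\in A_\xi\setminus\delta$ with $a(\alpha)=\gamma$ and $b(\alpha)\ge x(\xi)$, using the largeness of $b$.
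4. Choose $y\in Y$ with $y(\xi)>b(\alpha)$.

On $w_\alpha\cap\xi\subseteq v_{A,\xi}$, both $x$ and $y$ are at most $a(\alpha)$. Also $\xi\in w_\alpha$, and
$$a(\alpha)<x(\xi)\le b(\alpha)<y(\xi).$$
So for both $x$ and $y$, the least element of $w_\alpha$ at which the function exceeds $a(\alpha)$ is $\xi$. Therefore $\alpha\in B_x\setminus B_y$. Since $\alpha\in A\setminus\delta$, this is a contradiction, and the claim follows.

*Step 3: a splitting set.* For $A\in F$ and $\delta<\kappa$, let
$$Y^0_{A,\delta}=\{x: B_x\cap(A\setminus\delta)=\emptyset\},\qquad Y^1_{A,\delta}=\{x:A\setminus\delta\subseteq B_x\}.$$
By Step 2, each $Y^\varepsilon_{A,\delta}$ is bounded pointwise by a function $\kappa\to\lambda$. That function is constant on some set $D^\varepsilon_{A,\delta}$ of size $\kappa$. Thus no member of $Y^\varepsilon_{A,\delta}$ is large on $D^\varepsilon_{A,\delta}$.

By $(*)$, some $x$ is large on all the sets $D^\varepsilon_{A,\delta}$. This $x$ belongs to no $Y^\varepsilon_{A,\delta}$. Hence $B_x$ splits every member of $F$, contrary to the choice of $F$. ∎

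## 4. Proofs of Theorems B, C and D(1)

For $X\in[\kappa]^\kappa$ and $h\in{}^\kappa\kappa$, define $f_{X,h}:\kappa\to\lambda$ by
$$f_{X,h}(\alpha)=\begin{cases}e_{h(\alpha)+1}(s_X(\alpha))&\text{if }s_X(\alpha)\le h(\alpha),\\ 0&\text{otherwise.}\end{cases}$$

*Proof of Theorem B.* Here $\lambda=\omega$ and $\kappa=\omega_1$. A family witnessing $\operatorname{dens}(\aleph_1)$ is unreaped, because every set or its complement includes a member of it. So $\mathfrak r(\aleph_1)\le\operatorname{dens}(\aleph_1)$.

For the converse, let $\mu=\mathfrak r(\aleph_1)$, and fix an unreaped family $G$ of size $\mu$. By Theorem 4, there is a family of size at most $\mu$ witnessing $\mathfrak r_{\rm bd}(\aleph_1)$. Close it off to a family $F$ of size at most $\mu$ such that, for each $A\in F$:

- $A\setminus\delta\in F$ for all $\delta<\omega_1$;
- the image of each member of $G$ under the increasing enumeration of $A$ belongs to $F$.

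It follows that for every $A\in F$ and $B\subseteq\omega_1$, some member of $F$ is included in $A\cap B$ or in $A\setminus B$.

We claim that every $f:\omega_1\to\omega$ is constant on some member of $F$. The function $f$ fails to be large on some member of $F$, so it is bounded on a tail of that member. We may therefore choose $A\in F$ with $f[A]$ finite and of least possible size. Take $n\in f[A]$ and apply the preceding observation to $B=f^{-1}\{n\}$. If $|f[A]|>1$, this gives a member of $F$ with a smaller image. So $f$ is constant on $A$.

By Theorem A, there is a dominating family $H$ of size at most $\mu$. For $h\in H$, $A\in F$ and $n<\omega$, let
$$D(h,A,n)=\{\beta:\ \text{for some }\alpha\in A,\ \beta\le h(\alpha)\text{ and }e_{h(\alpha)+1}(\beta)=n\}.$$
There are at most $\mu$ such sets.

Let $X\subseteq\omega_1$ be uncountable. Choose $h\in H$ with $s_X\le^*h$. Choose $A\in F$ on which $f_{X,h}$ is constant, with value $n$. Passing to a tail of $A$, we may assume $s_X\le h$ on $A$. Since each $e_{h(\alpha)+1}$ is injective, $D(h,A,n)=s_X[A]$. This is an uncountable subset of $X$. So the uncountable sets of the form $D(h,A,n)$ witness $\operatorname{dens}(\aleph_1)\le\mu$. ∎

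The next lemma does not require $\lambda$ to be regular.

**Lemma 5.** *Every almost disjoint family $\mathcal A\subseteq[\kappa]^\kappa$ has size at most $\max\{\mathfrak d(\kappa),\mathfrak r_{\rm bd}(\kappa)\}$.*

*Proof.* Let $H$ witness $\mathfrak d(\kappa)$ and let $F$ witness $\mathfrak r_{\rm bd}(\kappa)$. Given $X\in\mathcal A$, choose $h\in H$ with $s_X\le^*h$, and then $A\in F$ on which $f_{X,h}$ is not large. Choose $\gamma<\lambda$ and $\delta<\kappa$ such that
$$s_X(\alpha)\le h(\alpha)\quad\text{and}\quad f_{X,h}(\alpha)\le\gamma\qquad\text{for all }\alpha\in A\setminus\delta .$$

Suppose that $\lambda$ many sets $X$ receive the same quadruple $(h,A,\gamma,\delta)$. Choose $\alpha\in A\setminus\delta$ above all their pairwise intersections. Then the ordinals $s_X(\alpha)$ are distinct for these $X$. Hence the values $f_{X,h}(\alpha)$ are $\lambda$ distinct ordinals below $\gamma+1<\lambda$, which is impossible.

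So each quadruple is used fewer than $\lambda$ times, and $|\mathcal A|\le|H|\cdot|F|\cdot\kappa$. Since $|H|>\kappa$, this is the required bound. ∎

*Proof of Theorem C.* Combine Lemma 5 with Theorem A and Theorem 4. ∎

*Proof of Theorem D(1).* Let $\mu=\max\{2^\lambda,\mathfrak r(\kappa)\}$. Clearly $\mu\le2^\kappa$. Suppose $\mu<2^\kappa$.

The tree ${}^{<\kappa}2$ has $2^\lambda$ nodes and $2^\kappa$ cofinal branches, and any two branches share fewer than $\kappa$ nodes. So there is a least cardinal $\nu\ge\kappa$ such that $[\nu]^\kappa$ contains $\mu^+$ sets with pairwise intersections of size less than $\kappa$, and $\nu\le2^\lambda\le\mu$. Fix such a family of sets.

Theorem C gives $\nu>\kappa$. Since $\kappa<\nu<\kappa^{+\kappa}$, we have $\operatorname{cf}(\nu)\ne\kappa$. Consequently every set in the family has $\kappa$ elements below some $\beta<\nu$. The same $\beta$ works for $\mu^+$ of the sets. Their intersections with $\beta$ have size $\kappa$ and are pairwise almost disjoint, so they are distinct. As $\kappa\le|\beta|<\nu$, this contradicts the minimality of $\nu$. ∎

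## 5. Proof of Theorem D(2)

For regular $\lambda$ this follows from D(1). The argument below works for every infinite $\lambda$.

Assume $2^\lambda=\kappa$. Let $F$ be unreaped of size $\mu=\mathfrak r(\kappa)$, and suppose $\mu<2^\kappa$. The branches of ${}^{<\kappa}2$ give an almost disjoint family of size $2^\kappa$ on a set of size $\kappa$. By Theorem A, $\kappa<\mathfrak d(\kappa)\le\mu$. So Lemma 5 yields $\mu<\mathfrak r_{\rm bd}(\kappa)$. By Lemma 3, there is an $F$-rich sequence $\langle w_\alpha:\alpha<\kappa\rangle$ of sets of size less than $\lambda$.

For a binary sequence $t$ and $\gamma\in\operatorname{dom}(t)$, write
$$t^\gamma=(t\restriction\gamma)^\frown\langle1-t(\gamma)\rangle .$$
If $\gamma\ne\gamma'$, then $t^\gamma$ and $t^{\gamma'}$ are incompatible.

Call $(t,D)$ a *comb* if $t\in{}^{<\kappa}2$ and $D\subseteq\operatorname{dom}(t)$ has order type $\lambda$. Since $2^\lambda=\kappa$, we can list all combs as $\langle(t_i,D_i):i<\kappa\rangle$.

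**Claim 1.** *For each $w\in[\kappa]^{<\lambda}$ there are $\gamma(i,\varepsilon)\in D_i$, for $(i,\varepsilon)\in w\times2$, such that the sequences $t_i^{\gamma(i,\varepsilon)}$ are pairwise incompatible.*

*Proof.* Choose an infinite regular $\theta$ with $|w|<\theta\le\lambda$. For $i\in w$, let $\delta_i$ be the supremum of the first $\theta$ elements of $D_i$, and let $u_i=t_i\restriction\delta_i$.

Since $\operatorname{cf}(\delta_i)=\theta>|w|$, there is $\beta_i<\delta_i$ with the following property: whenever $j\in w$ and $u_j$ is incompatible with $u_i$, their first disagreement is below $\beta_i$. Each set $D_i\cap[\beta_i,\delta_i)$ has size $\theta>|w\times2|$. So we can choose the ordinals $\gamma(i,\varepsilon)\in D_i\cap[\beta_i,\delta_i)$ to be pairwise distinct.

Consider two of the resulting sequences, with first indices $i$ and $j$. If $u_i$ and $u_j$ are incompatible, the two sequences still differ at the first disagreement of $u_i$ and $u_j$. Otherwise, say $u_i\subseteq u_j$, which includes the case $i=j$. Then the two sequences have the form $u_j^\gamma$ and $u_j^{\gamma'}$ with $\gamma\ne\gamma'$, so again they are incompatible. ∎

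Apply Claim 1 to each $w_\alpha$, and call the resulting sequences $\tau(\alpha,i,\varepsilon)$. For $x\in{}^\kappa2$, put
$$B_x=\{\alpha<\kappa:\ \tau(\alpha,i,1)\subseteq x\text{ for some }i\in w_\alpha\}.$$

**Claim 2.** *Let $A\in F$, $\delta<\kappa$ and $Y\subseteq{}^\kappa2$. If $B_x\cap(A\setminus\delta)$ is the same set for all $x\in Y$, then $|Y|\le\kappa$.*

*Proof.* Suppose $|Y|>\kappa$. At most $2^{<\kappa}=\kappa$ members of $Y$ are determined within $Y$ by a proper initial segment. Let $z\in Y$ be a member that is not. Then $z^\gamma$ has an extension in $Y$ for unboundedly many $\gamma<\kappa$.

Let $D$ consist of the first $\lambda$ such $\gamma$. Then $(z\restriction\sup D,\,D)$ is a comb, say $(t_i,D_i)$. By richness, there is $\alpha\in A\setminus\delta$ with $i\in w_\alpha$. By the choice of $D$, there are $x,y\in Y$ with $\tau(\alpha,i,1)\subseteq x$ and $\tau(\alpha,i,0)\subseteq y$. Then $\alpha\in B_x$, while $\alpha\notin B_y$ by the incompatibility in Claim 1. This is a contradiction. ∎

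Since $F$ is unreaped, for every $x\in{}^\kappa2$ there are $A\in F$ and $\delta<\kappa$ such that $B_x\cap(A\setminus\delta)$ is either empty or equal to $A\setminus\delta$. Claim 2 now gives $2^\kappa\le\mu\cdot\kappa=\mu$, a contradiction. Hence $\mathfrak r(\kappa)=2^\kappa$, and so $\mathfrak u(\kappa)=2^\kappa$. ∎

## 6. What remains open

These results do not settle Kunen's questions in ZFC. By Theorem B, his question about $\mathfrak r(\aleph_1)$ is equivalent to asking whether $\operatorname{dens}(\aleph_1)<2^{\aleph_1}$ is consistent. By Corollary E, a model of either of his inequalities must satisfy $2^{\aleph_0}\ge\aleph_3$. It must also satisfy either $2^{\aleph_0}=2^{\aleph_1}$ or $2^{\aleph_0}\ge\aleph_{\omega_1}$. I do not know whether Theorem C holds at successors of singular cardinals.
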